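\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Sym}{\mathrm{Sym}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A direct proof of rank reduction for string C-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Rank Reduction Theorem of Brooksbank and Leemans.
The intersection property of the reduced generating sequence is checked straight
from its definition, using one direct product decomposition and an elementary
fact about three involutions. The proof uses no induction and quotes no earlier
result.
\end{abstract}

\maketitle

\noindent \textbf{Keywords:} string C-group, intersection property, rank reduction,
Petrie contraction.

\noindent \textbf{2020 Math Subj. Class:} 52B11, 20F55.

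\section{Introduction}
In~\cite{BL}, Brooksbank and Leemans gave a condition under which the automorphism
group of an abstract regular polytope of rank $n$ is also the automorphism group of
one of rank $n-1$. The operation behind their theorem, known elsewhere as
\emph{Petrie contraction} (see~\cite{CM}), had been applied by Fernandes and
Leemans to the symmetric groups~\cite{FL1} and the alternating groups~\cite{FL2}.
The theorem has since become a standard tool; see, for
instance,~\cite{CFL,CR,Mixer}. The purpose of this note is to give it a simpler proof.

Only the group-theoretic description of regular polytopes will be needed. Let $G$
be a group, finite or infinite, generated by involutions $\rho_0,\ldots,\rho_{n-1}$.
The pair $(G;\{\rho_0,\ldots,\rho_{n-1}\})$, with the generators in the order shown,
is a \emph{string C-group} of \emph{rank} $n$ if it has the \emph{commuting property}
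\begin{equation}
\label{eq:comm}
\rho_i\rho_j=\rho_j\rho_i\qquad\text{whenever } |i-j|>1
\end{equation}
and, for all $I,J\subseteq\{0,\ldots,n-1\}$, the \emph{intersection property}
\begin{equation}
\label{eq:int}
\la \rho_i\mid i\in I\ra\cap\la \rho_i\mid i\in J\ra=\la \rho_i\mid i\in I\cap J\ra.
\end{equation}
Note that~\eqref{eq:int} forces the generators to be distinct. A string C-group is
\emph{irreducible} if no two consecutive generators commute. We prove the theorem
with the hypotheses and conclusion it has in~\cite[Theorem 1.1]{BL}.

\begin{theorem}[Rank Reduction; Brooksbank and Leemans]
\label{thm:main}
Suppose that $n\geq 4$, that $(G;\{\rho_0,\ldots,\rho_{n-1}\})$ is an irreducible
string C-group, and that $\rho_0\in\la\rho_0\rho_2,\rho_3\ra$. Then
$(G;\{\rho_1,\rho_0\rho_2,\rho_3,\ldots,\rho_{n-1}\})$ is a string C-group of rank $n-1$.
\end{theorem}

The proof in~\cite{BL}, which is the only one we know of, is an induction on $n$
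based on a recursive criterion of McMullen and Schulte~\cite[Proposition 2E16]{MS}.
Its base case uses a lemma on the ranks of dihedral string C-groups, drawn from a
classification theorem of Connor and Leemans. Its inductive step calls on a second
induction to handle the sequence $\rho_0\rho_2,\rho_3,\ldots,\rho_{n-1}$.

We dispense with both inductions and both quoted results. The point is that a set
of new generators that contains $\rho_3$ generates the same subgroup as a set of old
generators, while a set that omits $\rho_3$ lies in the direct product
\[
\la\rho_0,\rho_1,\rho_2\ra\times\la\rho_4,\ldots,\rho_{n-1}\ra,
\]
where the relevant intersections can be computed one factor at a time.

Two ideas are retained from~\cite{BL}. One is to enclose each new subgroup in an old
one. The other is to examine $\la\rho_1,\rho_0\rho_2\ra\cap\la\rho_0,\rho_2\ra$, as is
done there in rank $4$; this intersection also arises for the Petrie dual of a regular
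polyhedron (cf.~\cite[Section 7B]{MS}).

Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:final} records that
it applies beyond string diagrams.

\section{The direct proof}
\label{sec:proof}
Irreducibility enters only through the following observation.

\begin{lemma}
\label{lem:three}
Let $x$ and $z$ be distinct commuting involutions in a group, and let $y$ be an
involution that commutes with neither. Then $\la y,xz\ra\cap\la x,z\ra=\la xz\ra$.
\end{lemma}

\begin{proof}
Put $s=xz$ and $C=\la ys\ra$. As $y$ and $s$ are involutions, $\la y,s\ra=C\cup Cs$.
Conjugation by $y$ inverts $ys$, so $y$ commutes with any involution in $C$. Hence
$x,z\notin C$, and therefore $z=xs$ and $x=zs$ are not in $Cs$ either. Since
$\la x,z\ra=\{1,x,z,s\}$, the lemma follows.
\end{proof}

\noindent {\bf Proof of Theorem~\ref{thm:main}.}~
Index the new generators by $N=\{1,\ldots,n-1\}$, writing $\sigma_2=\rho_0\rho_2$ and
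$\sigma_i=\rho_i$ for $i\neq 2$. They are involutions, and they inherit the commuting
property because $\rho_0$ and $\rho_2$ both commute with $\rho_j$ for $j\geq 4$.
For $I\subseteq N$, put $I^+=I\cup\{0\}$ if $2\in I$ and $I^+=I$ otherwise, and set
\[
H_I=\la\sigma_i\mid i\in I\ra,\qquad P_I=\la\rho_i\mid i\in I^+\ra.
\]
By hypothesis $\la\sigma_2,\sigma_3\ra$ contains $\rho_0$, and hence also $\rho_2$. Thus
\begin{equation}
\label{eq:HP}
H_I\leq P_I,\quad\text{with equality if $2\notin I$ or $3\in I$.}
\end{equation}
In particular $H_N=G$, and only the intersection property is left to check.

Let $I,J\subseteq N$ and $K=I\cap J$. We must show that $H_I\cap H_J\leq H_K$, the
reverse inclusion being clear. Since $I^+\cap J^+=K^+$, property~\eqref{eq:int} gives
\[
H_I\cap H_J\leq P_I\cap P_J=P_K.
\]
By~\eqref{eq:HP} we are done unless $2\in K$ and $3\notin K$. So assume that $2\in K$
and, by symmetry, that $3\notin I$.

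Put $L=\{1,2\}$ and $R=\{4,\ldots,n-1\}$ (empty if $n=4$), so that
$K\subseteq I\subseteq L\cup R$. The groups $P_L=\la\rho_0,\rho_1,\rho_2\ra$ and $P_R$
centralize each other by~\eqref{eq:comm} and meet trivially by~\eqref{eq:int}.
Computing in their direct product, we get
\begin{align*}
H_I\cap H_J\;\leq\; H_I\cap P_K
 &\;\leq\;(H_L\times P_R)\cap(P_{K\cap L}\times P_{K\cap R})\\
 &\;=\;(H_L\cap P_{K\cap L})\times P_{K\cap R}.
\end{align*}
The second factor equals $H_{K\cap R}$ by~\eqref{eq:HP}, so it lies in $H_K$. If
$1\in K$, then $L\subseteq K$ and the first factor lies in $H_L\leq H_K$. If
$1\notin K$, then by irreducibility and Lemma~\ref{lem:three} the first factor is
\[
\la\rho_1,\rho_0\rho_2\ra\cap\la\rho_0,\rho_2\ra=\la\sigma_2\ra\leq H_K.
\]
In both cases $H_I\cap H_J\leq H_K$. \hfill$\Box$
\bigskip

\noindent {\bf The role of irreducibility.}~
The proof uses irreducibility only to obtain the last displayed equality, which is
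equivalent to $\rho_0\notin\la\rho_1,\rho_0\rho_2\ra$. This weaker condition can therefore
replace irreducibility in Theorem~\ref{thm:main}. It is then also necessary: if it
fails, $\rho_0$ lies in $\la\sigma_1,\sigma_2\ra\cap\la\sigma_2,\sigma_3\ra$ but not in
$\la\sigma_2\ra$. Such failures do occur. For the Coxeter generators
\[
\rho_0=(1\;2),\qquad\rho_1=(3\;4),\qquad\rho_2=(4\;5),\qquad\rho_3=(5\;6)
\]
of $\Sym(2)\times\Sym(4)$, one has $(\sigma_1\sigma_2)^3=\rho_0=(\sigma_2\sigma_3)^3$.

\section{Final remarks}
\label{sec:final}
The criterion of McMullen and Schulte is specific to string diagrams, whereas our
verification of the intersection property needs little of~\eqref{eq:comm}. It uses only
that $\rho_0$ commutes with $\rho_2$, and that $\rho_0,\rho_1,\rho_2$ commute with
$\rho_4,\ldots,\rho_{n-1}$. So, provided $\rho_1$ commutes with neither $\rho_0$ nor
$\rho_2$ and $\rho_0\in\la\rho_0\rho_2,\rho_3\ra$, rank reduction preserves the
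intersection property whatever the diagram on $\rho_3,\ldots,\rho_{n-1}$ may be. This
covers, for example, the Coxeter groups of types $D_n$ $(n\geq 6)$, $E_7$ and $E_8$, with
$\rho_0,\rho_1,\rho_2,\rho_3$ taken in order from the free end of the longest arm.

\end{document}
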